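\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pa}{\mathcal{P}}
\newcommand{\na}{\mathcal{N}}
\newcommand{\ga}{\mathcal{G}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\up}{\mathbb{C}_+}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}

\begin{document}
\title{Conditionally monotone infinite divisibility without moment conditions:
Embedding, limit theorems and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
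\maketitle

\begin{abstract}
We characterize infinite divisibility for the additive conditionally monotone
convolution of arbitrary pairs of probability measures. A pair is infinitely
divisible if and only if it lies in a convolution semigroup, and if and only if
it is a limit of convolution powers. This was known for compact supports, where
roots are moreover unique. In general, roots and semigroups are not unique and
the Bercovici--Pata theorem fails. We determine exactly the right components for
which this happens, by a Hardy space condition on the Koenigs function, and we
compute the largest dimension of the family of semigroups through a pair.
Uniqueness always holds if the left component has tails $o(1/x)$, and this bound
is sharp. Finally we find the exact range of validity of the criterion by
positive definite cumulants.
\end{abstract}

\section{Introduction}
In non-commutative probability theory every notion of independence comes with a
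convolution, and hence with a class of infinitely divisible distributions. The
classical theory suggests what to expect of this class. Its members should be the
measures which lie in a convolution semigroup, and also the limits of convolution
powers. Each of them should have unique roots and a unique L\'evy--Khintchine
representation. Furthermore, convolution powers should converge exactly when the
classical ones do; we call the last statement the Bercovici--Pata theorem.

All this holds for the free and Boolean convolutions of arbitrary probability
measures \cite{BP,BV,SW}. For the conditionally free convolution, infinite
divisibility was studied by Krystek \cite{Kry} for compact supports, and Wang
\cite{Wan} treated unbounded supports and limit theorems. In the monotone case
Muraki \cite{Mur} treated compact supports, Belinschi \cite{Bel} proved the
embedding and the uniqueness in general, and Anshelevich and Williams \cite{AW}
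obtained the Bercovici--Pata theorem. Recently Soong and Hasebe \cite{SH} proved
that every limit of monotone convolution powers is infinitely divisible, as
conjectured in \cite{FHS}.

The conditionally (c- for short) monotone convolution was introduced by Hasebe
\cite{Has1}. It acts on pairs $(\mu,\nu)$ of probability measures, and reduces to
the monotone convolution for $\mu=\nu$ and to the Boolean one for $\nu=\delta_0$.
For compactly supported pairs, Theorem 8.5 of \cite{Has1} states that infinite
divisibility is equivalent to each of three properties: lying in a semigroup,
having positive definite cumulants, and being a limit of convolution powers.
Corollary 8.4 there states that roots are unique. To our knowledge these results
have not been extended to general pairs. The purpose of this paper is to decide
which of them survive when no assumption is made on $\mu$ and $\nu$.

In Section \ref{sec:lim} we give a necessary and sufficient condition for the
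convergence of c-monotone convolution powers. In Section \ref{sec:id} we deduce
that infinite divisibility, embedding into a semigroup, a L\'evy--Khintchine
representation and approximation by powers are equivalent for all pairs
(Theorem \ref{thm:id}). The right components are handled by the results of
\cite{Bel,SH}.

Uniqueness, on the other hand, is false. For example, the pair consisting of the
Cauchy distribution and $\delta_{-1}$ lies in a family of semigroups
parametrized by all probability measures on the circle. Section \ref{sec:uni}
describes this phenomenon. Let $\nu\neq\delta_0$ be monotone infinitely
divisible, let $\sigma$ be the Koenigs function of its semigroup, and put
\[
S(\nu):=\{k\in\mathbb{Z}\setminus\{0\}:\ e^{2\pi ik\sigma}\in H^1\}.
\]
We prove that the largest dimension of the family of semigroups through a pair
$(\mu,\nu)$ is $2\,\#S(\nu)$. Uniqueness of semigroups, uniqueness of roots and
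the Bercovici--Pata theorem each hold for all $\mu$ if and only if $S(\nu)$ is
empty (Theorem \ref{thm:uni}). For $\nu$ of finite variance, this happens
exactly when the mean of $\nu$ is zero. Whatever $\nu$ is, the three statements
hold if $\mu$ has tails $o(1/x)$, and $o$ cannot be replaced by $O$. For such
$\mu$ we also obtain an explicit test for infinite divisibility.

Section \ref{sec:cum} concerns pairs with finite moments of all orders. We show
that positive definiteness of the cumulants characterizes infinite divisibility
for determinate measures, and that determinacy cannot be weakened except in the
Boolean case (Theorem \ref{thm:cum}).

Two related lines of work should be mentioned. On the unit circle, embeddings are
already non-unique for the multiplicative monotone convolution; see \cite{Has2}
for this and for the c-monotone version. On the real line the monotone and
Boolean embeddings are both unique, and the present phenomenon needs both
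components. Next, the functions $e^{\lambda\sigma}$ are the eigenfunctions of
semigroups of composition operators, and their membership in Hardy spaces has
been studied for that reason \cite{Bet,GG,KTZ}. We do not need those results.

\section{Preliminaries}
\subsection{Reciprocal Cauchy transform}
Let $\pa$ be the set of probability measures on $\real$ and $\up$ the upper
half-plane. For $\mu\in\pa$ and $z\in\up$ we write
\[
G_\mu(z):=\int_\real\frac{\mu(dx)}{z-x},\qquad
H_\mu(z):=\frac1{G_\mu(z)},\qquad h_\mu(z):=H_\mu(z)-z .
\]
A Pick function is an analytic map $A:\up\to\up\cup\real$. It has a unique
representation
\begin{equation}\label{nev}
A(z)=\beta z-\gamma+\int_\real\frac{1+xz}{x-z}\,\tau(dx),
\end{equation}
where $\beta\geq0$, $\gamma\in\real$ and $\tau$ is a finite positive measure. Let
$\na$ be the set of Pick functions with $\beta=0$, with the topology of locally
uniform convergence. For $A\in\na$ we put $\rho_A(dx):=(1+x^2)\tau(dx)$, so that
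\begin{equation}\label{poi}
\im A(z)=\int_\real\im\frac1{x-z}\,\rho_A(dx).
\end{equation}
Each $A\in\na$ is $o(|z|)$ as $z\to\infty$ in every cone
$\{\im z\geq\delta|z|\}$, $\delta>0$. The map $\mu\mapsto h_\mu$ is a
homeomorphism from $\pa$, with the weak topology, onto $\na$, and pointwise
convergence of a sequence in $\na$ is locally uniform \cite{BV,Maa}.

Let $d$ be the hyperbolic distance given by $|dz|/\im z$. Analytic self-maps of
$\up$ do not increase $d$. For a Pick function $A$ and a harmonic function
$u\geq0$ on $\up$ we have the Schwarz--Pick and Harnack inequalities
\begin{equation}\label{har}
|A'(z)|\leq\frac{\im A(z)}{\im z},\qquad u(z)\leq e^{d(z,w)}u(w).
\end{equation}
Hence on a compact set $L\subset\up$ we have $\im A(i)\leq C\im A(z)$ and
$|A(z)-A(i)|\leq C\im A(i)$, where $C$ depends only on $L$. Integrating both
inequalities, we get
\begin{equation}\label{ave}
|A(i)|\leq C_L\Big|\int_LA\,dm\Big|
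\end{equation}
for every Pick function $A$ and every probability measure $m$ on $L$. A family of
Pick functions which is bounded at one point is normal.

For $A\in\na$ let $\Lambda(A)$ be the classical infinitely divisible distribution
with the L\'evy--Khintchine pair $(\gamma,\tau)$ of (\ref{nev}). The
classical--Boolean part of \cite[Theorem 6.3]{BP} says that, for
$k_1<k_2<\cdots$,
\begin{equation}\label{bp}
\mu_n^{\ast k_n}\to\Lambda(A)\quad\Longleftrightarrow\quad k_nh_{\mu_n}\to A .
\end{equation}

We denote by $H^1$ the space of analytic functions $f$ on $\up$ such that $|f|$
has a harmonic majorant. This is the Hardy space of the disc, carried over by the
Cayley transform. Let $P[\,\cdot\,]$ denote the Poisson integral on $\up$. Every
$f\in H^1$ has boundary values $f^*\in L^1(dx/(1+x^2))$, and $f=P[f^*]$
\cite{Dur}.

\subsection{Conditionally monotone convolution}
By \cite[Proposition 3.3 and Remark 3.4]{Has1}, the c-monotone convolution
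$(\mu,\nu)=(\mu_1,\nu_1)\rhd(\mu_2,\nu_2)$ is defined for all probability
measures by
\[
h_\mu=h_{\mu_1}\circ H_{\nu_2}+h_{\mu_2},\qquad H_\nu=H_{\nu_1}\circ H_{\nu_2}.
\]
It is associative, and its right component is the monotone convolution
$\nu_1\rhd\nu_2$. Thus $(\mu,\nu)=(\mu',\nu')^{\rhd k}$ means
\begin{equation}\label{pow}
h_\mu=\sum_{j=0}^{k-1}h_{\mu'}\circ H_{\nu'}^{\circ j},\qquad
H_\nu=H_{\nu'}^{\circ k}.
\end{equation}
We then call $(\mu',\nu')$ a $k$-th root of $(\mu,\nu)$. A pair is c-monotone
infinitely divisible if it has roots of all orders. Convolution semigroups are
always assumed to be weakly continuous and to start from $(\delta_0,\delta_0)$.
We use the following known results.

\begin{theorem}[{\cite[Theorem 6.1]{Has1}}]\label{thm:semi}
The c-monotone convolution semigroups $\{(\mu_t,\nu_t)\}_{t\geq0}$ are in
one-to-one correspondence with the pairs $(A_1,A_2)\in\na\times\na$. With
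$F_t:=H_{\nu_t}$, the correspondence is
\begin{equation}\label{ode}
F_t(z)=z+\int_0^tA_2(F_s(z))\,ds,\qquad h_{\mu_t}(z)=\int_0^tA_1(F_s(z))\,ds .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:mono}
$(1)$ {\rm\cite[Proposition 3.8]{Bel}} A monotone infinitely divisible
distribution $\nu$ is the time-one measure of a unique monotone convolution
semigroup $\{\nu_t\}$, and $\nu_{1/n}$ is its only $n$-th root.\\
$(2)$ {\rm\cite[Section 3, Step 1]{SH}} If $k_n\to\infty$ and
$\nu_n^{\rhd k_n}$ converges weakly, then
$\sup_nk_n|h_{\nu_n}(iy)|/y\to0$ as $y\to\infty$.
\end{theorem}

Whenever $\nu$ is monotone infinitely divisible, $A_2$ and $F_t$ denote the
vector field and the flow of its semigroup. For a continuous function $f$ on
$\up$ we put
\[
Kf:=\int_0^1f\circ F_s\,ds .
\]
\begin{definition}
For $\mu\in\pa$ and a monotone infinitely divisible $\nu$, let
\[
\ga(\mu,\nu):=\{A\in\na:\ KA=h_\mu\}.
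\]
\end{definition}
By the two theorems above, $\ga(\mu,\nu)$ parametrizes the semigroups which pass
through $(\mu,\nu)$ at time one. If $\nu=\delta_0$, then $K$ is the identity and
$\ga(\mu,\delta_0)=\{h_\mu\}$. In this case the only $n$-th root is given by
$h_{\mu'}=h_\mu/n$ and $\nu'=\delta_0$.

\subsection{Technical facts}
Part (1) of the next lemma is a continuous-time version of the main estimate of
\cite{SH}.
\begin{lemma}\label{lem:flow}
Let $\nu$ be monotone infinitely divisible and put
$\varepsilon(z):=\im h_\nu(z)/\im z$.
\begin{itemize}
\item[$(1)$] $|h_\nu(z)-A_2(z)|\leq\varepsilon(z)|A_2(z)|$, and
$|F_s(z)-z|\leq(1+\varepsilon(z))|A_2(z)|$ for $0\leq s\leq1$.
\item[$(2)$] A Pick function $A$ belongs to $\na$ if and only if $KA$ does.
\item[$(3)$] For each $z$ there is $C_z$ such that
$C_z^{-1}u(F_n(z))\leq u(F_{n+s}(z))\leq C_zu(F_n(z))$ for all harmonic $u\geq0$,
all $n\geq0$ and all $0\leq s\leq1$.
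\item[$(4)$] If $\nu\neq\delta_0$, then $A_2$ has no zeros. A primitive $\sigma$
of $1/A_2$, called the Koenigs function, satisfies
\[
\sigma\circ F_t=\sigma+t,\qquad A_2\circ F_t=F_t'A_2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(1) The function $w(s):=A_2(F_s(z))$ solves $w'(s)=A_2'(F_s(z))w(s)$. By
(\ref{har}),
\[
\int_0^1|A_2'(F_s(z))|\,ds\leq\int_0^1\frac{d}{ds}\log\im F_s(z)\,ds
=\log(1+\varepsilon(z)).
\]
Hence $|w(s)-w(0)|\leq\varepsilon(z)|w(0)|$ on $[0,1]$, and we integrate in $s$.

(2) By (1), $F_s(iy)=iy+o(y)$ uniformly in $s\in[0,1]$. So $A\in\na$ implies
$KA(iy)=o(y)$. Conversely, $\im KA(iy)\geq\beta y$ with $\beta$ as in
(\ref{nev}).

(3) Use (\ref{har}) and $d(F_n(F_s(z)),F_n(z))\leq d(F_s(z),z)$.

(4) A Pick function with a zero in $\up$ vanishes identically. The derivative of
$\sigma(F_t(z))$ in $t$ is $1$, which gives the first identity. The second one is
obtained by differentiating the first in $z$.
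\end{proof}

\section{Limit theorems}\label{sec:lim}
We begin with the convergence of the Euler scheme for (\ref{ode}). For the right
component, a product formula of this type was used in \cite{AW}.

\begin{lemma}\label{lem:euler}
Let $k_n\to\infty$ and $k_nh_{\nu_n}\to A_2\in\na$, and let $F_t$ be the flow of
$A_2$. Then for each $z\in\up$
\begin{equation}\label{eul}
\max_{0\leq j\leq k_n}\big|H_{\nu_n}^{\circ j}(z)-F_{j/k_n}(z)\big|\to0 .
\end{equation}
If moreover $k_nh_{\mu_n}$ converges locally uniformly to $A$, then
$\sum_{j<k_n}h_{\mu_n}\circ H_{\nu_n}^{\circ j}\to KA$ pointwise.
\end{lemma}
\begin{proof}
Choose $r>0$ and a compact convex set $L\subset\up$ containing the closed
$r$-neighbourhood of $\{F_s(z):0\leq s\leq1\}$. Put
\[
C:=\max_L|A_2'|,\qquad
\eta_n:=\max_L|k_nh_{\nu_n}-A_2|+\frac{C}{k_n}\max_L|A_2| ,
\]
and let $\Delta_j$ be the $j$-th quantity in (\ref{eul}). As long as
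$\Delta_j\leq r$, we have $\Delta_{j+1}\leq(1+C/k_n)\Delta_j+\eta_n/k_n$. For $n$
so large that $e^C\eta_n\leq r$, induction gives $\Delta_j\leq e^C\eta_n$ for all
$j\leq k_n$. This proves (\ref{eul}). The sum in the last assertion then differs
by $o(1)$ from a Riemann sum for $KA(z)$.
\end{proof}

\begin{theorem}\label{thm:lim}
Let $\mu_n,\nu_n,\mu,\nu\in\pa$ and $k_1<k_2<\cdots$. The following statements
are equivalent.
\begin{itemize}
\item[$(1)$] $(\mu_n,\nu_n)^{\rhd k_n}$ converges weakly to $(\mu,\nu)$.
\item[$(2)$] $\nu$ is monotone infinitely divisible, $k_nh_{\nu_n}\to A_2$, and
$\{k_nh_{\mu_n}\}$ is relatively compact in $\na$ with all its limit points in
$\ga(\mu,\nu)$.
\item[$(3)$] $\nu$ is monotone infinitely divisible,
$\nu_n^{\ast k_n}\to\Lambda(A_2)$, and $\{\mu_n^{\ast k_n}\}$ is tight with all
its limit points in $\Lambda(\ga(\mu,\nu))$.
\end{itemize}
\end{theorem}
\begin{proof}
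The equivalence of (2) and (3) is (\ref{bp}), applied to subsequences. If (2)
holds, then by (\ref{pow}) and Lemma \ref{lem:euler} every subsequence of the
powers has a further subsequence converging to $(\mu,\nu)$. This gives (1).

Assume (1). By Theorem \ref{thm:mono} (2), $\{k_nh_{\nu_n}\}$ is relatively
compact in $\na$. By Lemma \ref{lem:euler}, the flow of any limit point has
time-one map $H_\nu$. Hence $\nu$ is monotone infinitely divisible, and by
Theorem \ref{thm:mono} (1) the only limit point is $A_2$.

Put $B_n:=k_nh_{\mu_n}$. By (\ref{eul}), the points $H_{\nu_n}^{\circ j}(i)$ with
$j\leq k_n$ lie in one compact subset of $\up$. By (\ref{pow}) and (1),
\[
\frac1{k_n}\sum_{j<k_n}B_n\big(H_{\nu_n}^{\circ j}(i)\big)\to h_\mu(i).
\]
Therefore $B_n(i)$ is bounded by (\ref{ave}), and $\{B_n\}$ is a normal family.
Any limit point $A$ is a Pick function, and $KA=h_\mu$ by Lemma \ref{lem:euler}.
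Lemma \ref{lem:flow} (2) shows that $A\in\na$. Thus $A\in\ga(\mu,\nu)$.
\end{proof}

We say that \emph{the Bercovici--Pata theorem holds at} $(\mu,\nu)$ if the
convergence $(\mu_n,\nu_n)^{\rhd k_n}\to(\mu,\nu)$ always implies that
$\mu_n^{\ast k_n}$ and $\nu_n^{\ast k_n}$ converge. The opposite implication,
from classical to c-monotone convergence, is always true by Theorem
\ref{thm:lim}.

\begin{corollary}\label{cor:bp}
Suppose that $\ga(\mu,\nu)\neq\emptyset$. The Bercovici--Pata theorem holds at
$(\mu,\nu)$ if and only if $\ga(\mu,\nu)$ is a single point.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:lim}. If $A\neq B$ belong to
$\ga(\mu,\nu)$, take $k_n=n$ and $nh_{\nu_n}=A_2$, and let $nh_{\mu_n}$ be
alternately $A$ and $B$. The c-monotone powers converge to $(\mu,\nu)$, whereas
$\mu_n^{\ast n}$ has the two limit points $\Lambda(A)$ and $\Lambda(B)$.
\end{proof}

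\section{Infinite divisibility}\label{sec:id}
\begin{theorem}\label{thm:id}
For arbitrary $\mu,\nu\in\pa$ the following statements are equivalent.
\begin{itemize}
\item[$(1)$] $(\mu,\nu)$ is c-monotone infinitely divisible.
\item[$(2)$] $(\mu,\nu)=(\mu_1,\nu_1)$ for some c-monotone convolution semigroup
$\{(\mu_t,\nu_t)\}_{t\geq0}$.
\item[$(3)$] $\nu$ is monotone infinitely divisible, and there are
$\gamma\in\real$ and a finite positive measure $\tau$ such that
\[
H_\mu(z)=z-\gamma+\int_0^1\!\!\int_\real\frac{1+xF_s(z)}{x-F_s(z)}\,\tau(dx)\,ds .
\]
\item[$(4)$] $(\mu_n,\nu_n)^{\rhd k_n}\to(\mu,\nu)$ weakly for some
$\mu_n,\nu_n\in\pa$ and $k_1<k_2<\cdots$.
\end{itemize}
The pairs with these properties form a weakly closed set. For each of them
$\ga(\mu,\nu)$ is a non-empty compact convex subset of $\na$.
\end{theorem}
\begin{remark}
In particular, a pair having roots of infinitely many orders is infinitely
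divisible. The condition on cumulants in \cite[Theorem 8.5]{Has1} makes no sense
in this generality. We return to it in Proposition \ref{prop:test} and Theorem
\ref{thm:cum}.
\end{remark}
\begin{proof}
The implications $(2)\Rightarrow(1)\Rightarrow(4)$ are clear. The formula in (3)
says that $\ga(\mu,\nu)\neq\emptyset$. Hence $(4)\Rightarrow(3)$ follows from
Theorem \ref{thm:lim}, and $(3)\Rightarrow(2)$ from Theorem \ref{thm:semi}.

If a sequence of infinitely divisible pairs converges, we take an $n$-th root of
its $n$-th term and see that the limit satisfies (4). Finally, $\ga(\mu,\nu)$ is
convex, and it is a normal family by (\ref{ave}). Any limit of its elements
satisfies $KA=h_\mu$, and lies in $\na$ by Lemma \ref{lem:flow} (2).
\end{proof}

\begin{example}\label{ex:cauchy}
Let $\mu$ be the standard Cauchy distribution and $\nu=\delta_{-1}$. Then
$h_\mu=i$ and $F_t(z)=z+t$. The equation $\int_0^1A(z+s)\,ds=i$ says that $A$ has
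period $1$ and mean value $i$. By the Herglotz formula,
\[
\ga(\mu,\nu)=\Big\{i\int_{|\zeta|=1}
\frac{\zeta+e^{2\pi iz}}{\zeta-e^{2\pi iz}}\,m(d\zeta):\
m\text{ is a probability measure}\Big\}.
\]
Both $i$ and $\tan\pi z$ belong to this set. For $n\geq2$ and every $|c|\leq1$,
the pair $(\mu',\delta_{-1/n})$ with $h_{\mu'}(z)=(i+ce^{2\pi iz})/n$ is an
$n$-th root of $(\mu,\nu)$. Thus \cite[Corollary 8.4]{Has1} does not extend to
all pairs.
\end{example}

\section{Uniqueness of roots and semigroups}\label{sec:uni}
Throughout this section $\nu\neq\delta_0$ is monotone infinitely divisible. We put
\[
e_k:=e^{2\pi ik\sigma},\qquad
S(\nu):=\{k\in\mathbb{Z}\setminus\{0\}:\ e_k\in H^1\}.
\]
This set does not depend on the additive constant in $\sigma$. We have
$e_k\circ F_t=e^{2\pi ikt}e_k$, and so $Ke_k=0$ for $k\neq0$. Since
$|e_{\pm1}|\leq1+|e_{\pm k}|$ for $k\geq1$, the set $S(\nu)$ is empty if and only
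if neither $e_1$ nor $e_{-1}$ belongs to $H^1$.

\subsection{A criterion in terms of the Koenigs function}
\begin{lemma}\label{lem:diff}
Let $\mu\in\pa$. Let $q$ be the difference of two elements of $\ga(\mu,\nu)$, or
let $q=h_{\mu'}-h_{\mu''}$, where $\mu'$ and $\mu''$ are the left components of
two $n$-th roots of $(\mu,\nu)$. Then
\begin{equation}\label{diff}
q\circ F_1=q,\qquad Kq=0,\qquad K|\im q|\leq U:=2\im h_\mu+K\im h_\mu .
\end{equation}
Moreover, $q=\sum_{k\in S(\nu)}c_ke_k$ pointwise, with constants $c_k\in\comp$.
\end{lemma}
\begin{proof}
\textit{Step (1): proof of (\ref{diff}).} If $q=A-B$ with $A,B\in\ga(\mu,\nu)$,
then $Kq=0$. Hence $\int_t^{t+1}q\circ F_s\,ds=0$ for all $t\geq0$, and
differentiation gives $q\circ F_1=q$. Also
$K|\im q|\leq K\im A+K\im B=2\im h_\mu$.

In the case of roots, both right components equal $\nu_{1/n}$ by Theorem
\ref{thm:mono} (1). So (\ref{pow}) gives $\sum_{j<n}q\circ F_{j/n}=0$. Composing
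with $F_{1/n}$ and subtracting, we get $q\circ F_1=q$. Consequently
$K(q\circ F_t)=Kq$ for all $t$, and applying $K$ to the sum gives $Kq=0$. By
(\ref{pow}) again, $\im h_{\mu'}$ and $\im h_{\mu''}$ lie between $0$ and
$\im h_\mu$. Thus $|\im q|\leq\im h_\mu$.

\textit{Step (2): Fourier expansion along the orbits.} For fixed $z$, the function
$s\mapsto q(F_s(z))$ is smooth and has period $1$. Its Fourier coefficients
\[
q_k(z):=\int_0^1e^{-2\pi iks}q(F_s(z))\,ds
\]
are analytic in $z$, and $q=\sum_kq_k$, $q_0=0$,
$q_k\circ F_t=e^{2\pi ikt}q_k$. The quotient $q_k/e_k$ is constant along each
orbit, so $A_2\cdot(q_k/e_k)'=0$. Hence $q_k=c_ke_k$ for a constant $c_k$.

\textit{Step (3): only $k\in S(\nu)$ occur.} The $k$-th Fourier coefficient of
$s\mapsto\im q(F_s(z))$ is $(q_k(z)-\overline{q_{-k}(z)})/2i$. Therefore
(\ref{diff}) implies
\[
\big|\,|q_k|-|q_{-k}|\,\big|\leq2U .
\]
The product $|q_k||q_{-k}|$ is the constant $|c_kc_{-k}|$, so the smaller of the
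two factors is at most $|c_kc_{-k}|^{1/2}$. It follows that
\[
|c_k||e_k|\leq|c_kc_{-k}|^{1/2}+2U .
\]
The right hand side is harmonic. Thus $c_k\neq0$ implies $e_k\in H^1$.
\end{proof}

Below, $\dim$ is the real affine dimension of a convex set, possibly infinite.

\begin{theorem}\label{thm:uni}
Let $\nu\neq\delta_0$ be monotone infinitely divisible.\\
$(1)$ As $\mu$ ranges over the measures for which $(\mu,\nu)$ is c-monotone
infinitely divisible,
\[
\max_\mu\,\dim\ga(\mu,\nu)=2\,\#S(\nu).
\]
$(2)$ Fix $n\geq2$. The following statements are equivalent, with $\mu$ ranging
as in $(1)$.
\begin{itemize}
\item[$(a)$] Neither $e^{2\pi i\sigma}$ nor $e^{-2\pi i\sigma}$ belongs to $H^1$.
\item[$(b)$] For every $\mu$, only one semigroup passes through $(\mu,\nu)$ at
time one.
\item[$(c)$] For every $\mu$, the pair $(\mu,\nu)$ has only one $n$-th root.
\item[$(d)$] For every $\mu$, the Bercovici--Pata theorem holds at $(\mu,\nu)$.
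\end{itemize}
\end{theorem}
\begin{proof}
(1) Lemma \ref{lem:diff} gives $\dim\ga(\mu,\nu)\leq2\,\#S(\nu)$. For the
converse, choose $w_k>0$ such that $\varphi:=\sum_{k\in S(\nu)}w_k|e_k^*|$ belongs
to $L^1(dx/(1+x^2))$. Take $A\in\na$ with $\im A=P[\varphi]$, and define $\mu$ by
$h_\mu=KA$. We have $w_k|e_k|\leq w_kP[|e_k^*|]\leq\im A$. Hence $A+cw_ke_k$ is a
Pick function whenever $k\in S(\nu)$ and $c\in\comp$, $|c|\leq1$. Since $Ke_k=0$,
it belongs to $\ga(\mu,\nu)$ by Lemma \ref{lem:flow} (2). The $e_k$ are linearly
independent over $\comp$, so $\dim\ga(\mu,\nu)\geq2\,\#S(\nu)$.

(2) The equivalence of $(a)$ and $(b)$ follows from (1), and that of $(b)$ and
$(d)$ from Corollary \ref{cor:bp}. Lemma \ref{lem:diff} shows that $(a)$ implies
$(c)$. Suppose that $(a)$ fails, and take $k=\pm1$ in $S(\nu)$. With $A$ and $\mu$
as above, the semigroup of $(A+cw_ke_k,A_2)$ provides at time $1/n$ an $n$-th
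root $(\mu',\nu_{1/n})$ of $(\mu,\nu)$, where
\[
h_{\mu'}=\int_0^{1/n}A\circ F_s\,ds+cw_k\frac{e^{2\pi ik/n}-1}{2\pi ik}\,e_k .
\]
These roots are distinct for distinct $c$, so $(c)$ fails.
\end{proof}

\begin{example}\label{ex:dilog}
Every finite value of $\#S(\nu)$ occurs. For $\kappa>0$ let
\[
\sigma(z):=z-\kappa\Li_2(z),\qquad
\Li_2(z)=\int_1^\infty\Big(\frac1{t-z}-\frac1t\Big)\log t\,dt .
\]
Then $\sigma'(z)=1-\kappa\int_1^\infty\frac{dt}{t(t-z)}$ has negative imaginary
part, and $\sigma'(iy)\to1$. So $A_2:=1/\sigma'$ belongs to $\na$ and defines a
measure $\nu$. With $\ell(t):=\max(t,1)$ we have
\[
|e_k(z)|=e^{-2\pi k\im z}\exp\big(2\pi^2\kappa k\,P[\log\ell](z)\big).
\]
For $k<0$ this grows exponentially on the imaginary axis, so $e_k\notin H^1$ by
(\ref{har}). For $k>0$, Jensen's inequality gives
$|e_k|\leq P[\ell^{2\pi^2\kappa k}]$, and $|e_k^*|=\ell^{2\pi^2\kappa k}$. This
function belongs to $L^1(dx/(1+x^2))$ exactly when $2\pi^2\kappa k<1$. Hence
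\[
S(\nu)=\{k\geq1:\ 2\pi^2\kappa k<1\}.
\]
In particular, uniqueness holds for all $\mu$ if and only if
$\kappa\geq1/(2\pi^2)$. The density of $\rho_{A_2}$ is asymptotic to $\kappa/x$ as
$x\to+\infty$. So the answer can depend on the constant in the tail of the L\'evy
measure, and not only on its order.
\end{example}

\begin{example}\label{ex:convex}
For an individual pair and $A\in\ga(\mu,\nu)$, Lemma \ref{lem:diff} shows that
the other elements of $\ga(\mu,\nu)$ are obtained by adding series
$\sum_{k\in S(\nu)}c_ke_k$, subject to positivity of the imaginary part. This
constraint can produce any compact convex subset of the plane.

Take $\frac12\leq2\pi^2\kappa<1$ in Example \ref{ex:dilog}, so that
$S(\nu)=\{1\}$. Let $Q\subset\comp$ be compact and convex with $0\in Q$, and put
$\varphi(x):=\max_{c\in Q}\big(-\im(ce_1^*(x))\big)$. Take $A\in\na$ with
$\im A=P[\varphi]$, and let $h_\mu=KA$. Since $e_1=P[e_1^*]$, the function
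$A+ce_1$ is a Pick function if and only if $-\im(ce_1^*)\leq\varphi$ on $\real$.
Now $e_1^*$ is continuous and has no zeros, and its argument $2\pi\re\sigma(x)$
takes all real values. So the last inequality is equivalent to $c\in Q$, and
$\ga(\mu,\nu)=\{A+ce_1:c\in Q\}$.
\end{example}

\subsection{Conditions on tails and moments}
The next lemma is proved by the argument of Lindel\"of's theorem on asymptotic
values.
\begin{lemma}\label{lem:lind}
Let $u\geq0$ be harmonic on $\up$, with $\liminf_{y\to\infty}u(iy)=0$. Then
$\inf_{n\geq0}u(F_n(z))=0$ for every $z\in\up$.
\end{lemma}
\begin{proof}
Suppose that this fails for some $z$. By (\ref{har}), the inequality
$d(F_n(z),F_n(i))\leq d(z,i)$ and Lemma \ref{lem:flow} (3), we have $u\geq c>0$ on
$\Gamma:=\{F_t(i):t\geq0\}$. Since $\sigma(F_t(i))=\sigma(i)+t$ and
$\im F_t(i)\geq1$, the curve $\Gamma$ is simple and tends to $\infty$. Together
with the segment $(0,i]$ it divides $\up$ into two domains $D_+$ and $D_-$,
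adjacent to the positive and the negative half-line respectively.

Let $\omega$ be the harmonic measure of $[-1,1]$ in $\up$. It is at least
$\frac12$ on $(0,i]$. Put
\[
v_+(z):=\frac{\arg z}\pi-\omega(z),\qquad v_-(z):=1-\frac{\arg z}\pi-\omega(z).
\]
The function $v_\pm$ is bounded and at most $1$. It is non-positive on $(0,i]$,
and its upper limit is non-positive at each point of the half-line adjacent to
$D_\pm$. The maximum principle, with the exceptional boundary points $0$ and
$\infty$, gives $u\geq cv_\pm$ on $D_\pm$. As $v_\pm(iy)\to\frac12$, we obtain
$\liminf u(iy)\geq c/2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:tail}
Let $(\mu,\nu)$ be c-monotone infinitely divisible. Then its semigroup and all
its roots are unique, and the Bercovici--Pata theorem holds at $(\mu,\nu)$, in
each of the following cases.
\begin{itemize}
\item[$(1)$] $\liminf_{y\to\infty}\im h_\mu(iy)=0$. This is true if
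$x\,\mu(\{|t|>x\})\to0$ as $x\to\infty$, and in particular if $\mu$ has a finite
mean.
\item[$(2)$] $\liminf_{y\to\infty}|h_\nu(iy)|=0$. This is true if $\nu$ has mean
zero.
\end{itemize}
On the other hand, let $\nu$ be any monotone infinitely divisible distribution
with finite variance and non-zero mean, and let $\mu$ be any Cauchy distribution.
Then $(\mu,\nu)$ is infinitely divisible, $\dim\ga(\mu,\nu)=\infty$, and
$(\mu,\nu)$ has uncountably many roots of each order $n\geq2$.
\end{theorem}
\begin{remark}
The last assertion shows that the tail bound in (1) cannot be weakened to
$x\,\mu(\{|t|>x\})\leq c$ for any $c>0$, even if $\nu$ has compact support. It
also shows that, for $\nu$ of finite variance, the conditions of Theorem
\ref{thm:uni} (2) hold if and only if the mean of $\nu$ is zero.
\end{remark}
\begin{proof}
\textit{Step (1): case (1).} Let $q$ be as in Lemma \ref{lem:diff}. The function
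$K|\im q|$ is invariant under $F_1$. By (\ref{diff}) and Lemma \ref{lem:flow} (3),
\[
(K|\im q|)(z)\leq U(F_n(z))\leq(2+C_z)\im h_\mu(F_n(z))
\]
for all $n$. Lemma \ref{lem:lind} gives $\im q=0$. So $q$ is a constant, and
$Kq=0$ shows that $q=0$. Corollary \ref{cor:bp} gives the Bercovici--Pata theorem.

For the tail condition, let $X$ have the distribution $\mu$ and put
$R:=(iy-X)^{-1}$. Then $\im h_\mu(iy)=y\,(E|R|^2-|ER|^2)/|ER|^2$. We bound the
variance of $R$ by $E|R-(iy)^{-1}|^2$ and use $|ER|\sim1/y$. This shows that
$\im h_\mu(iy)$ is at most $1+o(1)$ times
\[
y\,E\Big[\frac{X^2}{X^2+y^2}\Big]
=\int_0^\infty yt\,\mu(\{|x|>yt\})\,\frac{2\,dt}{(1+t^2)^2}.
\]
The integral tends to $0$ by dominated convergence.

\textit{Step (2): case (2).} Suppose that $e=e_1$ or $e=e_{-1}$ satisfies
$|e|\leq V$ for a harmonic function $V$. Then $V$ and $W:=V-\log|e|$ are
non-negative and harmonic. By (\ref{har}), such a function $u$ satisfies
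$|\nabla u(iy)|\leq u(iy)/y\leq u(i)$ for $y\geq1$. Hence
\[
\frac{2\pi}{|A_2(iy)|}=\big|\nabla\log|e|\,\big|(iy)\leq V(i)+W(i),\qquad y\geq1 .
\]
Lemma \ref{lem:flow} (1) now gives $\liminf|h_\nu(iy)|>0$. Thus $S(\nu)$ is empty
in case (2), and Theorem \ref{thm:uni} applies. If $\nu$ has a finite mean $m$,
then $z(zG_\nu(z)-1)\to m$ along the imaginary axis by dominated convergence, and
so $h_\nu(iy)\to-m$.

\textit{Step (3): finite variance and mean $m\neq0$.} By \cite{Maa},
$h_\nu(z)=-m+\int(x-z)^{-1}\rho_{h_\nu}(dx)$ and $\rho_{h_\nu}$ is finite. Lemma
\ref{lem:flow} (1) gives $A_2(iy)-h_\nu(iy)=O(y^{-2})$. Hence $y\im A_2(iy)$ is
bounded, $\rho:=\rho_{A_2}$ is finite, and
\[
A_2(z)=a+\int_\real\frac{\rho(dx)}{x-z},\qquad a:=-m .
\]
The reflection $x\mapsto-x$ changes the sign of $a$ and exchanges the roles of
$e_k$ and $e_{-k}$. So we may assume that $a>0$. We claim that $\im\sigma$ is
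bounded below.

Choose $Y>0$ such that $|A_2-a|\leq a/2$ on $\{\im z\geq Y\}$. On this half-plane
\[
\partial_y\im\sigma=\re\frac1{A_2}>0,\qquad
|\partial_x\im\sigma|\leq\frac4{a^2}\im A_2 .
\]
Since $\int\im A_2(x+iY)\,dx=\pi\rho(\real)$, the function $\im\sigma$ is bounded
on the line $\im z=Y$. It is therefore bounded below by a constant $-M$ on
$\{\im z\geq Y\}$. Now let $0<y<Y$. For all large $x$, dominated convergence gives
$|A_2-a|\leq a/2$ on the segment $[x+iy,x+iY]$. For such $x$ we have
$\im\sigma(x+iy)\geq-M-2Y/a$. As $\partial_x\im\sigma=\im(1/A_2)\leq0$, the same
bound holds for every $x$. This proves the claim.

Thus $e_k$ is bounded for all $k\geq1$. If $\mu$ is a Cauchy distribution, then
$h_\mu$ is a constant $b\in\up$, and $b+ce_k\in\ga(\mu,\nu)$ for $|c|$ small,
depending on $k$. Likewise, for $n\geq2$ and $|c|$ small, $h_{\mu'}:=b/n+ce_1$
defines an $n$-th root $(\mu',\nu_{1/n})$.
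\end{proof}

In case (1) the vector field $A_1$ can be computed from the convolution powers.
This gives a test for infinite divisibility which needs no moments.

\begin{proposition}\label{prop:test}
Let $\mu\in\pa$ satisfy $\liminf_{y\to\infty}\im h_\mu(iy)=0$. Put $h_0:=0$,
$h_n:=\sum_{j<n}h_\mu\circ F_j$ and
\[
a(z):=\sup_{n\geq0}\,\im\big(-A_2(z)h_n'(z)\big).
\]
Then $(\mu,\nu)$ is c-monotone infinitely divisible if and only if $a$ is finite
and harmonic on $\up$. In that case $a=\im A_1$, where
$\ga(\mu,\nu)=\{A_1\}$.
\end{proposition}
\begin{proof}
Put $b_n:=\im(-A_2h_n')$. By Lemma \ref{lem:flow} (4), every analytic $f$
satisfies
\begin{equation}\label{chain}
A_2\cdot(f\circ F_t)'=(A_2f')\circ F_t=\partial_t(f\circ F_t).
\end{equation}
If $A_1\in\ga(\mu,\nu)$, then $h_n=\int_0^nA_1\circ F_s\,ds$, and (\ref{chain})
gives $b_n=\im A_1-\im A_1\circ F_n$. By Lemma \ref{lem:flow} (3) we have
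$\im A_1(F_n(z))\leq C_z\im h_\mu(F_n(z))$. So Lemma \ref{lem:lind} shows that
$a=\im A_1$.

Conversely, suppose that $a$ is finite and harmonic. From
$h_{n+1}=h_\mu+h_n\circ F_1$ and (\ref{chain}) we get
$b_{n+1}=b_1+b_n\circ F_1$. Hence
\[
a=\max(0,\ b_1+a\circ F_1).
\]
We also have $\partial_t\im h_\mu(F_t(z))=-b_1(F_t(z))$. If $a\equiv0$, then
$b_1\leq0$, so $\im h_\mu$ is non-decreasing along the orbits. By Lemma
\ref{lem:lind}, $h_\mu$ is then a real constant and belongs to $\ga(\mu,\nu)$.

Otherwise $a>0$ everywhere by the minimum principle, and so $a=b_1+a\circ F_1$.
Iterating, we get $a\circ F_n=a-b_n$, whence $\inf_na(F_n(z))=0$. By Lemma
\ref{lem:flow} (3), also $\inf_n(Ka)(F_n(z))=0$. Moreover,
\[
\partial_t(Ka)(F_t(z))=a(F_{t+1}(z))-a(F_t(z))=-b_1(F_t(z)).
\]
Thus $Ka-\im h_\mu$ is constant along each orbit. Both $Ka$ and $\im h_\mu$ have
infimum $0$ on $\{F_n(z):n\geq0\}$, so this constant is $0$. Let $A_1$ be a Pick
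function with $\im A_1=a$. After adding a real constant we have $KA_1=h_\mu$, and
$A_1\in\ga(\mu,\nu)$ by Lemma \ref{lem:flow} (2).
\end{proof}

\section{Cumulants and infinite divisibility}\label{sec:cum}
We write $f=O_N$ if $f(z)=O(|z|^{-N})$ as $z\to\infty$ in every cone. If $f$
depends on $s\in[0,1]$, the bound is meant to be uniform in $s$. For analytic $f$,
Cauchy's estimate shows that $f=O_N$ implies $f'=O_{N+1}$. Let $T_N$ be the
operation which deletes the powers $z^{-n}$, $n\geq N$, from a formal series. We
write $f\sim R$ if $f-T_NR=O_N$ for all $N$.

By the Hamburger--Nevanlinna theorem \cite{Akh}, a function $A\in\na$ has an
expansion $A\sim-\sum_{n\geq1}r_nz^{1-n}$ with real coefficients if and only if
$\rho_A$ has finite moments of all orders. In that case
$r_{n+2}=\int x^n\rho_A(dx)$ for $n\geq0$. Likewise, $\mu$ has finite moments of
all orders if and only if $h_\mu$ has such an expansion $\hat h_\mu$, and the
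moments of $\mu$ and $\hat h_\mu$ determine each other.

The monotone cumulants $r_n(\nu)$ and the c-monotone cumulants $r_n(\mu,\nu)$ are
defined by the formal version of (\ref{ode}) \cite[Section 4.1]{Has1}. Namely,
\[
R_1:=-\sum_{n\geq1}r_n(\mu,\nu)z^{1-n},\qquad R_2:=-\sum_{n\geq1}r_n(\nu)z^{1-n}
\]
are the unique formal series such that
\begin{equation}\label{formal}
\hat h_\mu=\int_0^1R_1\circ\Phi_s\,ds,\qquad
\hat h_\nu=\int_0^1R_2\circ\Phi_s\,ds ,
\end{equation}
where $\Phi_s$ is the formal solution of $\Phi_s=z+\int_0^sR_2\circ\Phi_t\,dt$. A
sequence $\{r_n\}_{n\geq2}$ is called positive definite if all the matrices
$(r_{j+k})_{j,k=1}^N$ are positive semidefinite.

The monotone case of the following lemma goes back to \cite{Has3}.

\begin{lemma}\label{lem:mom}
Let $(\mu,\nu)$ be the time-one pair of the semigroup of $(A_1,A_2)$. Then $\mu$
and $\nu$ have finite moments of all orders if and only if $\rho_{A_1}$ and
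$\rho_{A_2}$ do. In that case $A_j\sim R_j$ for $j=1,2$.
\end{lemma}
\begin{proof}
For the moment, let $R_1,R_2$ be arbitrary real formal series in $1/z$, and let
$\Phi_s$ be the formal flow of $R_2$. Let $N\geq0$. We claim that
$A_j-T_NR_j=O_N$ for $j=1,2$ implies
\begin{equation}\label{gain}
KA_j-A_j=T_{N+1}\int_0^1(R_j\circ\Phi_s-R_j)\,ds+O_{N+1},\qquad j=1,2 .
\end{equation}
Indeed, $A_2=O_0$, so $F_s-z=O_0$ by Lemma \ref{lem:flow} (1). If
$F_s-T_M\Phi_s=O_M$, then $F_s^{-n}$ agrees with its formal expansion up to
$O_{M+2}$ for every $n\geq1$; here $F_s^{-n}$ means $1/F_s(z)^n$. Inserting this
into (\ref{ode}) improves $M$ to $\min(M+2,N)$. Hence $F_s-T_N\Phi_s=O_N$. It
follows that $(T_NR_j)\circ F_s$ agrees with $(T_NR_j)\circ\Phi_s$ up to
$O_{N+2}$. The remainder $D:=A_j-T_NR_j$ has $D'=O_{N+1}$, and so
$D\circ F_s-D=O_{N+1}$. Similarly, the formal remainder $R_j-T_NR_j$ contributes
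to $R_j\circ\Phi_s-R_j$ only powers $z^{-n}$ with $n\geq N+1$. This proves
(\ref{gain}).

Suppose that $\rho_{A_1}$ and $\rho_{A_2}$ have all moments, and let $R_j$ be the
expansion of $A_j$. Then (\ref{gain}) holds for all $N$. So $h_\mu=KA_1$ and
$h_\nu=KA_2$ have real expansions, given by (\ref{formal}). Thus $\mu$ and $\nu$
have all moments, and $R_1,R_2$ are their cumulant series.

Conversely, suppose that $\mu$ and $\nu$ have all moments, and let $R_1,R_2$ be
the cumulant series. We prove $A_j-T_NR_j=O_N$ by induction on $N$. Since
$h_\nu=O_0$, Lemma \ref{lem:flow} (1) gives $A_2=O_0$ and $F_s-z=O_0$. As
$A_1'=O_0$, we get $A_1=h_\mu-(KA_1-A_1)=O_0$. This is the case $N=0$. The
inductive step follows from $A_j=KA_j-(KA_j-A_j)$, (\ref{gain}) and
(\ref{formal}).
\end{proof}

A measure is determinate if no other measure has the same moments.

\begin{theorem}\label{thm:cum}
Let $\mu,\nu\in\pa$ have finite moments of all orders.\\
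$(1)$ The sequences $\{r_n(\mu,\nu)\}_{n\geq2}$ and $\{r_n(\nu)\}_{n\geq2}$ are
both positive definite if and only if some c-monotone infinitely divisible pair
has the same moments as $(\mu,\nu)$.\\
$(2)$ Assume that they are positive definite. Then the following statements are
equivalent.
\begin{itemize}
\item[$(a)$] Every pair with the same moments as $(\mu,\nu)$ is c-monotone
infinitely divisible.
\item[$(b)$] Either $\mu$ and $\nu$ are both determinate, or $\nu=\delta_0$.
\end{itemize}
\end{theorem}
\begin{remark}
In particular, a pair of determinate measures is infinitely divisible if and only
if its two sequences of cumulants are positive definite. Statement $(b)$ can
fail: two different measures $\rho_{A_2}$ with the same moments lead to two
different measures $\nu$ with the same moments, by Lemma \ref{lem:mom} and Theorem
\ref{thm:mono} (1).
\end{remark}
\begin{proof}
(1) If an infinitely divisible pair has these moments, then by Theorem
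\ref{thm:id} and Lemma \ref{lem:mom} the two sequences are the moment sequences of
$\rho_{A_1}$ and $\rho_{A_2}$. Conversely, if they are positive definite, then
Hamburger's theorem provides $A_1,A_2\in\na$ with $A_j\sim R_j$. By Lemma
\ref{lem:mom}, the time-one pair of their semigroup has the same cumulants as
$(\mu,\nu)$, and hence the same moments.

(2) The implication $(b)\Rightarrow(a)$ follows from (1) and the fact that every
pair $(\mu,\delta_0)$ is infinitely divisible. For the converse we use two facts.
First, an indeterminate moment problem has a solution whose support is an
infinite closed discrete set \cite{Akh}. Second, if $\lambda\in\pa$ has closed
discrete support and $H_\lambda$ is injective on $\up$, then $\lambda$ is a point
mass (cf.\ \cite{Has3}). Indeed, near each atom $H_\lambda$ extends analytically,
is real on $\real$ and has a simple zero with positive derivative. So it takes the
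value $i\eta$, for all small $\eta>0$, at a point of $\up$ near each atom.

The maps $F_s$ of a flow are injective, by uniqueness for ordinary differential
equations. Hence, if $\nu$ is indeterminate, a discrete solution $\nu'$ of its
moment problem is not monotone infinitely divisible, and $(a)$ fails.

It remains to treat the case where $\mu$ is indeterminate and $\nu\neq\delta_0$ is
monotone infinitely divisible. Let $\mu'$ be a discrete solution of the moment
problem of $\mu$. Then $h:=h_{\mu'}$ is a non-constant meromorphic function on
$\comp$ which is real on $\real$. So $\rho_h$ is non-zero and is carried by the
closed discrete set $D$ of its poles. Suppose that $A\in\ga(\mu',\nu)$; then
$\rho_A\neq0$. Define $\lambda_{x,s}\in\pa$ by $H_{\lambda_{x,s}}=F_s-x$. These
are the Markov kernels of \cite{FHS}. We have
\[
\frac1{x-F_s(z)}=\int_\real\frac{\lambda_{x,s}(dt)}{t-z},
\]
so (\ref{poi}), the equation $KA=h$ and Tonelli's theorem give
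\[
\rho_h=\int_\real\int_0^1\lambda_{x,s}\,ds\,\rho_A(dx).
\]
Hence there is $x$ such that $\lambda_{x,s}$ is carried by $D$ for almost all
$s\in[0,1]$. By the second fact these measures are point masses. So $F_s$ is a
real translation for some $s>0$. By (\ref{ode}) this forces $\im A_2=0$, that is,
$A_2$ is a real constant $a\neq0$. But then $\lambda_{x,s}=\delta_{x-as}$ is
carried by $D$ for only countably many $s$, a contradiction. Thus $(\mu',\nu)$ is
not infinitely divisible, and $(a)$ fails.
\end{proof}

\end{document}
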